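\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}

\title{On the dimension of spaces of real places}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12D15, 14P25, 54F45, 55M10}

\begin{document}

\begin{abstract}
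We compute the covering dimension of the space of real places of a finitely generated extension of an arbitrary formally real field. In particular, adjoining $n$ variables to the field raises this dimension by exactly $n$, which proves a conjecture of Banakh, Kholyavka, Kuhlmann, Machura and Potyatynyk. We also bound the large inductive dimension of any space of real places by the stability index of the field.
\end{abstract}
\maketitle

Let $K$ be a formally real field. A real place of $K$, or $\R$-place, is a place $K\to \R\cup\{\infty\}$. With the topology of pointwise convergence, the real places form a compact Hausdorff space $M(K)$, which is a quotient of the space of orderings of $K$ \cite{Lam}. The space of orderings is always totally disconnected, but $M(K)$ retains some geometry: $M(\R(x))$ is a circle, and $M(\R(x,y))$ is obtained from the real projective plane by performing all possible sequences of blowings-up. Becker and Gondard \cite{BG} raised the problem of relating the topology of $M(K)$ to the algebra of $K$.

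The dimension of these spaces has been computed for rational function fields in one or two variables. K.~Kuhlmann proved that $\dim M(K(x))=1$ when $K$ is real closed \cite{Ku}. Banakh, Kholyavka, Kuhlmann, Machura and Potyatynyk conjectured that
$$\dim M(K(x_1,\dots,x_n))\geq n$$
for every subfield $K$ of $\R$, with equality if $K$ is totally Archimedean, meaning that all its orderings are Archimedean (\cite{BKKMP}, Conjecture 1.2). They proved this for $n\leq 2$, using the study of graphs of rational functions on the plane carried out in \cite{BP}.

\vskip 5mm

We prove the conjecture for all $n$, as a special case of a formula valid over every base field. Let $F$ be a formally real finitely generated extension of $K$, of transcendence degree $n$, and let $Y\subset M(K)$ be the set of real places that extend to real places of $F$. We show that
$$\dim M(F)=\dim Y+n$$
(Theorem \ref{main}). In particular $\dim M(K(x_1,\dots,x_n))=\dim M(K)+n$ for every formally real field $K$ (Corollary \ref{conj}). No Archimedean or finiteness assumption is made on $K$.

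The main point is the lower bound. We use the description of real places by nonsingular projective models, for which see Sch\"ulting \cite{Sch}, and the fact that cohomology classes modulo $2$ survive birational modifications. Topological arguments on models were used by Kucharz \cite{Kuc} to bound from below the number of generators of ideals in real holomorphy rings of function fields. Over a general field, $M(K)$ only maps onto closed subsets of the real loci of the models. We therefore need the survival of classes over arbitrary closed pairs (Proposition \ref{inj}), and we need to know that cohomology modulo $2$ detects the dimension of $M(K)$ (Proposition \ref{two}).

\vskip 5mm

Spaces of real places are often not metrizable, so that their inductive dimensions are a priori different from their covering dimension. We bound all of them in terms of the value groups of the real places, and hence by the stability index (Theorem \ref{ind}). It follows that the three classical dimensions equal the transcendence degree for formally real function fields over a real closed or totally Archimedean field (Corollary \ref{three}).

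\section{Spaces of real places}

We fix the notation and recall the two descriptions of $M(K)$ that we need, by orderings and by models. All fields have characteristic zero, and all compact spaces are Hausdorff.

\subsection{Places and orderings}\label{places}

A place $\xi:K\to\PP^1(\C)=\C\cup\{\infty\}$ consists of a valuation ring $\OO_\xi$ of $K$ and an embedding of its residue field in $\C$. We denote its value group by $\Gamma_\xi$. These places form a closed, hence compact, subspace $M_\C(K)$ of $\PP^1(\C)^K$, and $M(K)$ is the closed subspace of places with values in $\PP^1(\R)$. An extension $F/K$ gives continuous restriction maps, denoted by $\res$.

The real holomorphy ring $H(K)$ consists of the elements that are finite at all real places. They define continuous real functions on $M(K)$. Since $H(K)$ contains $\Q$, as well as $1/(1+a^2)$ and $a/(1+a^2)$ for all $a$ in the formally real field $K$, these functions are dense in $C(M(K),\R)$ by the Stone--Weierstrass Theorem.

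Let $X(K)$ be the space of orderings of $K$. It is compact, and the sign of each $a\in K^*$ is locally constant on it. Taking standard parts defines a continuous surjection
$$\lambda:X(K)\to M(K),$$
which commutes with restriction. If $\lambda(P)(a)$ is finite and positive, then $a$ is positive for $P$. The fibres of $\lambda$ are described by the Baer--Krull Theorem: given $P_0\in\lambda^{-1}(\xi)$, the assignment
$$P\mapsto\big(a\mapsto \sgn_P(a)\sgn_{P_0}(a)\big)$$
induces a bijection from $\lambda^{-1}(\xi)$ onto $\Hom(\Gamma_\xi,\{\pm1\})$. Thus $\lambda^{-1}(\xi)$ is an affine space over $\Z/2$, on which the sign of each $a\in K^*$ is an affine function. We refer to \cite{Lam} for these facts.

\subsection{Nonsingular models}

By a \emph{model in $K$} we mean a smooth projective integral $\Q$-scheme $V$ together with an embedding of its function field $\Q(V)$ in $K$. Its set of real points $V(\R)$ is a closed manifold, possibly empty or disconnected. A model $V'$ dominates $V$ if $\Q(V)\subset\Q(V')$ and the induced rational map from $V'$ to $V$ is a morphism. By resolution of singularities \cite{H}, every finitely generated subfield of $K$ is the function field of a model, the models form a directed system, and each $a\in K$ defines a morphism $V\to\PP^1$ on some model.

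For $\xi\in M(K)$, the valuative criterion gives a morphism $\operatorname{Spec}\OO_\xi\to V$, and hence a point $c_V(\xi)\in V(\R)$, the centre of $\xi$. The following statement is well known for function fields (cf. \cite{Sch}).

\begin{lem}\label{models}
The centres define a homeomorphism $M(K)\to\varprojlim V(\R)$.
\end{lem}

\begin{proof}
Let $V\subset\PP^m$ have generic point $[f_0:\dots:f_m]$. Given $\xi$, choose $j$ such that all $\xi(f_i/f_j)$ are finite. This remains true near $\xi$, and these values are affine coordinates of the centre. So $c_V$ is continuous. If $a$ is a morphism on $V$, then $\xi(a)=a(c_V(\xi))$, which proves injectivity.

Conversely, let $(p_V)$ be a compatible family of real points, and set $\xi(a)=a(p_V)$ for any model $V$ on which $a$ is a morphism. Then $\xi(1)=1$ and $\xi(1/a)=1/\xi(a)$. If $\xi(a)$ and $\xi(b)$ are finite, then $a$ and $b$ are regular at $p_V$ for all large $V$, so $\xi(a+b)=\xi(a)+\xi(b)$ and $\xi(ab)=\xi(a)\xi(b)$. Hence $\xi$ is a real place. It coincides with evaluation at $p_V$ on the functions regular at $p_V$, so its centre is $p_V$. We conclude by compactness.
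\end{proof}

\section{Dimension and restriction of places}

In this section we prove the upper bound in the dimension formula, and we treat finite extensions.

\subsection{Covering dimension}\label{dimension}

We denote by $\dim$ the covering dimension, which may be infinite, and we use \v Cech cohomology. For compact spaces we have the following classical facts.

\begin{enumerate}
\item[(a)] The property $\dim\leq d$ is preserved by closed subspaces, finite unions of closed subspaces, and inverse limits \cite{Pe}.
\item[(b)] The cohomology of $Z$ with coefficients in any sheaf vanishes in degrees greater than $\dim Z$. If $Z$ is nonempty and $d=\dim Z$ is finite, then $H^d(Z,A;\Z)\neq0$ for some closed subset $A$. This last statement is Alexandroff's Theorem; see \cite{Br,Kuz}.
\item[(c)] A continuous open surjection with finite fibres preserves dimension (\cite{Pe}, Proposition 9.2.16). In particular $\dim Z/G=\dim Z$ if $G$ is a finite group acting on $Z$.
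\end{enumerate}

We also need the Hurewicz inequality. We recall a proof which does not require metrizability.

\begin{lem}\label{hur}
Let $f:Z\to Y$ be a continuous map of compact spaces whose fibres have dimension at most $n$. Then $\dim Z\leq\dim Y+n$.
\end{lem}

\begin{proof}
We may assume that $Z$ is nonempty and that $d=\dim Y$ is finite. Let $\mathcal U$ be a finite open cover of $Z$. Each fibre $f^{-1}(y)$ has a finite closed cover refining $\mathcal U$ in which no point belongs to more than $n+1$ members. By normality, we can enlarge its members to a family $\mathcal U_y$ of open subsets of $Z$ with the same two properties. This family covers $f^{-1}(O_y)$ for some open neighbourhood $O_y$ of $y$.

Choose a finite open cover $(W_j)$ of $Y$, with $W_j\subset O_{y_j}$, in which no point belongs to more than $d+1$ members. The sets $U\cap f^{-1}(W_j)$, for $U\in\mathcal U_{y_j}$, cover $Z$ and refine $\mathcal U$, and no point belongs to more than $(d+1)(n+1)$ of them. So $\dim Z$ is finite.

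For any sheaf $\mathcal F$ on $Z$, proper base change and (b) give $R^qf_*\mathcal F=0$ for $q>n$. By the Leray spectral sequence, $H^i(Z,\mathcal F)=0$ for $i>d+n$. Alexandroff's Theorem gives the result.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
Let $F/K$ be an extension of finite transcendence degree $n$. Then $\dim M(F)\leq\dim\res(M(F))+n$.
\end{prop}

\begin{proof}
By Lemma \ref{hur}, it suffices to prove that the fibre $\Phi\subset M(F)$ over any $\xi\in M(K)$ has dimension at most $n$. The compact space $\Phi$ is the inverse limit of its images in $\PP^1(\R)^m$ under evaluation on finite families $f_1,\dots,f_m\in F$. It is enough to bound the dimension of these images, for $m>n$.

Any $n+1$ of the $f_i$ satisfy a nontrivial polynomial relation over $K$. Divide it by a coefficient of minimal value, so that its coefficients lie in $\OO_\xi$ and one of them equals $1$. Homogenising in each variable gives a multihomogeneous polynomial $Q$ on $(\PP^1)^{n+1}$, whose image $\xi(Q)$ is a nonzero real polynomial. For $\eta\in\Phi$, write $f_i=a_i/b_i$ with $a_i,b_i\in\OO_\eta$ and one of $a_i,b_i$ equal to $1$. Applying $\eta$ to the relation shows that $\xi(Q)$ vanishes at the corresponding $n+1$ values $\eta(f_i)$.

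The image of $\Phi$ is therefore contained in an algebraic subset of $\PP^1(\R)^m$ whose projection to any $n+1$ factors has empty interior. Such a set has dimension at most $n$.
\end{proof}

\subsection{Finite extensions}

A map with finite fibres may raise dimension, as $\lambda$ does for $K=\R(x)$. The restriction of real places does not, as we see by passing to complex places.

\begin{prop}\label{finite}
If $L/K$ is finite, then $\dim M(L)=\dim\res(M(L))$.
\end{prop}

\begin{proof}
Let $N/K$ be a finite Galois extension containing $L$, with group $G$, and set $G'=\Gal(N/L)$. Every complex place of $K$ extends to $N$, and $G$ permutes its extensions transitively. Indeed, $G$ is transitive on the extensions of the valuation ring, and each decomposition group maps onto the Galois group of the residue extension. By compactness, restriction identifies $M_\C(N)/G$ with $M_\C(K)$. Likewise it identifies $M_\C(N)/G'$ with $M_\C(L)$.

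Let $Z\subset M_\C(N)$ be the preimage of $M(L)$, and let $GZ$ be the union of its translates. Then $M(L)=Z/G'$ and $\res(M(L))=GZ/G$. Both have dimension $\dim Z$, by (a) and (c).
\end{proof}

\section{The dimension formula}

\begin{thm}\label{main}
Let $F/K$ be a finitely generated extension of transcendence degree $n$, with $F$ formally real. Let $Y\subset M(K)$ be the image of $M(F)$. Then
$$\dim M(F)=\dim Y+n.$$
\end{thm}

Before the proof, we establish two results on cohomology modulo $2$. The first one gives a nonzero class of top degree on $M(K)$. The second one will carry such a class to a rational function field over $K$.

\subsection{Cohomology in top degree}

The covering dimension of a compact space is not detected by cohomology modulo $2$ in general. For spaces of real places it is, because of the M\"obius bands created by blowings-up. This is the mechanism of Pontryagin's surface, which also underlies the computation of cohomological dimensions in two variables in \cite{BP,BKKMP}.

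\begin{prop}\label{two}
Let $K$ be formally real, with $d=\dim M(K)$ finite. Then $H^d(M(K),A;\Z/2)\neq0$ for some closed subset $A$ of $M(K)$.
\end{prop}

\begin{proof}
Write $M=M(K)$. If $d=0$, take $A$ empty. If $d=1$, then $M$ is not totally disconnected, and we take for $A$ two points of the same connected component.

Assume $d\geq2$, and choose $A$ with $H^d(M,A;\Z)\neq0$. We prove that this group is killed by $2$. It then injects into $H^d(M,A;\Z/2)$, by the exact sequence of coefficients.

Let $\alpha\in H^d(M,A;\Z)$. It comes from the nerve of a finite open cover, which we may take of dimension at most $d$. On a $d$-dimensional complex, every relative $d$-cocycle is induced by a map to the sphere $S^d=\R^d\cup\{\infty\}$. So $\alpha$ is the pull-back of a generator by a map $g:(M,A)\to(S^d,\infty)$. Set
$$N=\{\|g\|\leq1\},\qquad N_0=\{\|g\|=1\},$$
and
$$D=\{u\in\R^d:\|u\|\leq2\},\qquad D_0=\{u\in D:\|u\|\geq 1/2\}.$$
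By excision, $H^d(N,N_0;\Z)=H^d(M,\{\|g\|\geq1\};\Z)$. Thus $\alpha$ is the image of the pull-back $\beta\in H^d(N,N_0;\Z)$ of a generator by $g:(N,N_0)\to(D,D_0)$. It suffices to prove that $2\beta=0$.

By the density of $H(K)$, there exists $a=(a_1,\dots,a_d)\in H(K)^d$, with $a_2\neq0$ in $K$, such that $\|a-g\|<1/2$ on $N$. Then $a$ and $g$ are homotopic as maps $(N,N_0)\to(D,D_0)$. Consider
$$D'=\{(\ell,u)\in\PP^1(\R)\times D:(u_1,u_2)\in\ell\},$$
and let $D_0'$ be the preimage of $D_0$. The space $D'$ is a nonorientable disc bundle over a circle, of total dimension $d$, and $D_0'$ is a collar of its boundary. Hence $H^d(D',D_0';\Z)=\Z/2$.

For $\xi\in N$, let $\ell(\xi)=[\xi(a_1/a_2):1]$, read as $[1:0]$ if the value is infinite. This line depends continuously on $\xi$ and contains $(\xi(a_1),\xi(a_2))$. Therefore $a$ factors through $(D',D_0')$, and $2\beta=0$.
\end{proof}

\subsection{Rational function fields}

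Write $K(x)=K(x_1,\dots,x_n)$, and consider the map
$$\pi:M(K(x))\to M(K)\times\PP^1(\R)^n,\qquad \xi\mapsto(\xi_{|K},\xi(x_1),\dots,\xi(x_n)).$$

\begin{prop}\label{inj}
For all closed subsets $B\subset Z$ of $M(K)\times\PP^1(\R)^n$, the map
$$\pi^*:H^*(Z,B;\Z/2)\to H^*(\pi^{-1}Z,\pi^{-1}B;\Z/2)$$
is injective.
\end{prop}

\begin{proof}
Coefficients are in $\Z/2$. Consider the pairs $i=(V,W)$ where $V$ is a model in $K$, and $W$ is a model in $K(x)$ with function field $\Q(V)(x)$ which dominates $V\times(\PP^1)^n$. Every finitely generated subfield of $K(x)$ is contained in some $\Q(V)(x)$. By resolution of singularities, these pairs form a directed system in which the $V$ are cofinal among models in $K$, and the $W$ are cofinal among models in $K(x)$. By Lemma \ref{models}, $\pi$ is the inverse limit of the maps
$$p_i:W(\R)\to T_i:=V(\R)\times\PP^1(\R)^n.$$

The map $p_i$ comes from a birational morphism of smooth projective varieties, of dimension $m$ say. It is a diffeomorphism over a dense open subset of $T_i$, so that $(p_i)_*[W(\R)]=[T_i]$. Let $Z_i$ and $B_i$ be the images of $Z$ and $B$ in $T_i$. Duality for compact pairs in a manifold (\cite{Do}, VIII.7) says that the cap product with $[T_i]$ is an isomorphism
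$$H^k(Z_i,B_i)\to H_{m-k}(T_i\setminus B_i,T_i\setminus Z_i).$$
By naturality of the cap product, every $\alpha\in H^k(Z_i,B_i)$ satisfies
$$(p_i)_*\big(p_i^*\alpha\cap[W(\R)]\big)=\alpha\cap[T_i].$$
Hence $p_i^*:H^k(Z_i,B_i)\to H^k(p_i^{-1}Z_i,p_i^{-1}B_i)$ is injective.

As $Z$ and $B$ are closed, we have $(Z,B)=\varprojlim(Z_i,B_i)$, and therefore $(\pi^{-1}Z,\pi^{-1}B)=\varprojlim(p_i^{-1}Z_i,p_i^{-1}B_i)$. By continuity of \v Cech cohomology, $\pi^*$ is the direct limit of the injective maps $p_i^*$.
\end{proof}

\begin{cor}\label{cube}
Let $K$ be formally real. Then the compact set
$$C=\{\xi\in M(K(x)):\xi(x_j)\in[-1,1]\textrm{ for }j=1,\dots,n\}$$
has dimension at least $\dim M(K)+n$.
\end{cor}

\begin{proof}
Composition with a place $K(x)\to K\cup\{\infty\}$ which is the identity on $K$ and sends each $x_j$ to $0$ embeds $M(K)$ in $C$. This settles the case where $d=\dim M(K)$ is infinite.

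If $d$ is finite, take $A$ as in Proposition \ref{two}, set $I=[-1,1]^n$, and consider
$$Z=M(K)\times I,\qquad B=(A\times I)\cup(M(K)\times\partial I).$$
Then $H^{d+n}(Z,B;\Z/2)\simeq H^d(M(K),A;\Z/2)$ is nonzero. Since $C=\pi^{-1}Z$, Proposition \ref{inj} gives $H^{d+n}(C,\pi^{-1}B;\Z/2)\neq0$.
\end{proof}

\subsection{Finitely generated extensions}

A nonsingular rational point provides a cube which lifts to the variety for all orderings at once.

\begin{lem}\label{point}
Let $K$ be formally real, and let $F$ be the function field of a smooth integral $K$-variety of dimension $n$ having a $K$-point. Then $\dim M(F)\geq\dim M(K)+n$.
\end{lem}

\begin{proof}
If $n=0$, then $F=K$. Otherwise choose \'etale coordinates $x_1,\dots,x_n$ vanishing at the point. By the local structure of \'etale morphisms (\cite{Mi}, Theorem I.3.14), we have $F=K(x,z)$, where $z$ vanishes at the point and satisfies an equation $Q(x,z)=0$ with $Q\in K[x,Z]$ and $\partial_ZQ(0,0)\neq0$. The irreducible factor of $Q$ which vanishes at $(x,z)$ also vanishes at the origin, so its derivative in $Z$ is nonzero there. We may therefore assume that $Q$ is irreducible in $K(x)[Z]$ and has the form
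$$Q=Z+\sum_{(\nu,k)\in E}c_{\nu,k}\,x^\nu Z^k,$$
where $E$ is finite and $2|\nu|+k\geq2$ for all $(\nu,k)\in E$.

Choose an integer $m>\sum_{E}2^{|\nu|}$, and set
$$\epsilon=\frac{1}{m\,(1+\sum_E c_{\nu,k}^2)}\in K,\qquad y_j=x_j/\epsilon^2.$$
For every ordering of $K$, we have $0<\epsilon\leq1$ and $|c_{\nu,k}|\,\epsilon\leq1/m$. Moreover
$$\epsilon^{-1}Q(x,\epsilon T)=T+\sum_E c_{\nu,k}\,\epsilon^{2|\nu|+k-1}y^\nu T^k.$$

Let $\xi$ be a real place of $K(y)=K(x)$ with all $\xi(y_j)\in[-1,1]$, and choose $P\in\lambda^{-1}(\xi)$. Then $|y_j|<2$ for $P$, so the last sum has absolute value less than $1$ at $T=\pm1$. Hence $Q$ has a root in the real closure of $(K(y),P)$. As $Q$ is irreducible, $P$ extends to $F$, and so does $\xi$.

The image of $M(F)$ in $M(K(y))$ thus contains the set $C$ of Corollary \ref{cube} for the variables $y$. We conclude by Proposition \ref{finite}, applied to $F/K(y)$.
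\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{upper} gives $\dim M(F)\leq\dim Y+n$.

For the converse, let $V$ be a smooth integral affine $K$-variety with function field $F$. Let $T\subset X(K)$ be the image of $X(F)$. It is compact, and $\lambda(T)=Y$. If $P\in T$, then $V$ has a point over a real closed extension of $(K,P)$, namely its generic point. By Tarski's transfer principle, it has a point over the real closure of $(K,P)$. So $P$ extends to a finite extension $L$ of $K$ with $V(L)\neq\emptyset$.

By Sturm's Theorem, the set of orderings of $K$ which extend to $L$ is open. By compactness of $T$, there are finitely many such extensions $L_1,\dots,L_r$ with
$$Y\subset\res(M(L_1))\cup\dots\cup\res(M(L_r)).$$
By (a) and Proposition \ref{finite}, one of them, say $L$, satisfies $\dim M(L)\geq\dim Y$.

Let $F'$ be the function field of a connected component of $V_L$ containing an $L$-point. It is a finite extension of $F$. Proposition \ref{finite} and Lemma \ref{point} now give
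$$\dim M(F)\geq\dim M(F')\geq\dim M(L)+n\geq\dim Y+n. \qedhere$$
\end{proof}

\begin{cor}\label{conj}
For every formally real field $K$ and every $n$,
$$\dim M(K(x_1,\dots,x_n))=\dim M(K)+n.$$
In particular this dimension is at least $n$, with equality if $K$ is totally Archimedean.
\end{cor}

\begin{proof}
Every real place of $K$ extends to $K(x_1,\dots,x_n)$, so $Y=M(K)$. If $K$ is totally Archimedean, then all $\Gamma_\xi$ are trivial. Hence $\lambda$ is a homeomorphism and $\dim M(K)=0$.
\end{proof}

This proves Conjecture 1.2 of \cite{BKKMP}. The lower bound also holds locally.

\begin{cor}
Under the assumptions of Theorem \ref{main}, every nonempty open subset $U$ of $M(F)$ contains a compact set of dimension at least $n$.
\end{cor}

\begin{proof}
Choose $a\in H(F)$ positive at some point of $U$ and negative outside $U$. The field $F(\sqrt a)$ is formally real, and the image of $M(F(\sqrt a))$ in $M(F)$ lies in $U$. Apply Theorem \ref{main} to $F(\sqrt a)/K$, and then Proposition \ref{finite}.
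\end{proof}

\begin{ex}\label{ex}
\begin{enumerate}
\item If $F$ is formally real and finitely generated over $\Q$, then $\dim M(F)$ is its transcendence degree. For a transcendental $t\in\R$, the subfield $K=\Q(t)$ of $\R$ thus satisfies $\dim M(K(x_1,\dots,x_n))=n+1$.
\item The field $K=\R((t))$ has a single real place, so $\dim M(K(x_1,\dots,x_n))=n$, although $K$ is not real closed and has no Archimedean ordering.
\item Finite generation cannot be dropped in Theorem \ref{main}: a real closure of $\R(x)$ has a single real place.
\end{enumerate}
\end{ex}

\section{Inductive dimension and stability index}

Recall that the large inductive dimension is defined by $\Ind\emptyset=-1$, and by $\Ind Z\leq k$ if any two disjoint closed subsets of $Z$ are separated by a closed subset $C$ with $\Ind C\leq k-1$. With $\ind$ the small inductive dimension, every compact space satisfies
$$\dim Z\leq\ind Z\leq\Ind Z,$$
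and these inequalities may be strict when $Z$ is not metrizable \cite{Pe}.

On the algebraic side, the stability index $\st(K)$ of Br\"ocker \cite{Bro} is the least $s\leq\infty$ such that every nonempty subset of $X(K)$ of the form $\{a_1>0,\dots,a_m>0\}$ can be defined by at most $s$ such inequalities. We also set
$$r(K)=\sup_{\xi\in M(K)}\dim_{\Z/2}\Gamma_\xi/2\Gamma_\xi,$$
where the dimension is that of a vector space.

\begin{thm}\label{ind}
Every formally real field $K$ satisfies
$$\Ind M(K)\leq r(K)\leq\st(K).$$
\end{thm}

\begin{proof}
The second inequality is classical. If the values of $a_1,\dots,a_m$ are independent in $\Gamma_\xi/2\Gamma_\xi$, then $\{a_1>0,\dots,a_m>0\}$ meets $\lambda^{-1}(\xi)$ in a nonempty affine subspace of codimension $m$. It cannot be defined by fewer than $m$ inequalities.

For the first one, we prove the following claim by induction on $k\geq-1$. \emph{Let $T\subset X(K)$ be closed, and assume that each nonempty set $T\cap\lambda^{-1}(\xi)$ is an affine subspace of $\lambda^{-1}(\xi)$ of dimension at most $k$. Then $\Ind\lambda(T)\leq k$.} The theorem is the case $T=X(K)$.

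If $k=-1$, then $T$ is empty. Let $k\geq0$, and let $A$ and $B$ be disjoint closed subsets of $S=\lambda(T)$. Choose a nonzero $a\in H(K)$ which is positive on $A$ and negative on $B$. Set
$$T_\pm=\{P\in T:\sgn_P(a)=\pm1\},\qquad S_\pm=\lambda(T_\pm).$$
The sets $S_+$ and $S_-$ are closed and cover $S$. Their complements $S\setminus S_-$ and $S\setminus S_+$ are disjoint open sets containing $A$ and $B$ respectively. So $C=S_+\cap S_-$ separates $A$ from $B$.

The closed set $T'=T_+\cap\lambda^{-1}(C)$ satisfies $\lambda(T')=C$. For $\xi\in C$, the sign of $a$ is a nonconstant affine function on $T\cap\lambda^{-1}(\xi)$. Hence $T'\cap\lambda^{-1}(\xi)$ is an affine subspace of dimension at most $k-1$. The induction hypothesis gives $\Ind C\leq k-1$.
\end{proof}

\begin{cor}\label{three}
Assume that $r(K)=0$, for instance that $K$ is real closed or totally Archimedean. If $F$ is a formally real finitely generated extension of $K$ of transcendence degree $n$, then
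$$\dim M(F)=\ind M(F)=\Ind M(F)=n.$$
\end{cor}

\begin{proof}
By Theorems \ref{main} and \ref{ind}, it suffices to check that $r(F)\leq n$. Let $\Gamma$ be the value group of a real place of $F$, and let $\Gamma_0$ be the value group of its restriction to $K$, which is $2$-divisible. Let $\Gamma_1\subset\Gamma$ consist of the elements having a positive multiple in $\Gamma_0$.

The group $\Gamma_1$ is $2$-divisible. Indeed, if $2^em\gamma\in\Gamma_0$ with $m$ odd, then $2^em\gamma=2^{e+1}\delta$ with $\delta\in\Gamma_0$. So $m\gamma=2\delta$, and $\gamma\in2\Gamma_1$. Moreover $\Gamma/\Gamma_1$ is torsion free, of rank at most $n$ by Abhyankar's inequality. Therefore $\Gamma/2\Gamma$ has dimension at most $n$.
\end{proof}

\begin{rem}
Corollary \ref{three} shows that the bound $\Ind M(K)\leq r(K)$ is attained for every finite value of $r(K)$. It is strict for $K=\R((t))$, where $M(K)$ is a point and $r(K)=1$. We do not know whether Corollary \ref{conj} holds for $\Ind$ over an arbitrary formally real field.
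\end{rem}

\end{document}
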